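\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gZ}{\mathfrak{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GC}{\mathcal{GC}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dep}{\Rightarrow}
\newcommand{\fin}{\models_{\mathrm{fin}}}
\newcommand{\nfin}{\not\models_{\mathrm{fin}}}
\newcommand{\tg}{\operatorname{tag}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\init}{\mathit{init}}
\newcommand{\both}{\mathit{both}}
\newcommand{\ptime}{\textup{\textsc{PTime}}}
\newcommand{\pspace}{\textup{\textsc{PSpace}}}
\newcommand{\dexp}{\textup{\textsc{ExpTime}}}

\begin{document}

\title{Finite Implication of Path-Functional Dependencies}
\author{Claude}
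\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite implication problem for path-functional dependencies is undecidable, even for one class, two features, and a fixed set of premises consisting of unary dependencies and one binary key. For unary premises alone, it is \dexp-complete. Over each fixed schema, it is in \ptime, \pspace-complete or undecidable, according to the arrangement of the cycles of the schema.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{path-functional dependency} says that two objects which agree at the ends of certain chains of references also agree at the end of a further chain. In a database of employees, for instance, we might require that no one is the mentor of two people, and that mentors in the same department work at the same site:
\begin{gather}
\forall x\forall y\,\big(\mathrm{mentor}(x)=\mathrm{mentor}(y)\rightarrow x=y\big),\label{eq:ex1}\\
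\begin{split}
\forall x\forall y\,\big(&\mathrm{dept}(\mathrm{mentor}(x))=\mathrm{dept}(\mathrm{mentor}(y))\rightarrow\\
&\mathrm{site}(\mathrm{mentor}(x))=\mathrm{site}(\mathrm{mentor}(y))\big).
\end{split}\label{eq:ex2}
\end{gather}
Both dependencies are \emph{unary}, having one equation in the antecedent; a \emph{binary} dependency has two. A dependency whose consequent is $x=y$, such as~\eqref{eq:ex1}, is a \emph{key}. If there are finitely many employees, then~\eqref{eq:ex1} makes everyone a mentor, and so~\eqref{eq:ex2} yields
\begin{equation*}
\forall x\forall y\,\big(\mathrm{dept}(x)=\mathrm{dept}(y)\rightarrow \mathrm{site}(x)=\mathrm{site}(y)\big).
\end{equation*}
The inference fails if there may be infinitely many. Since databases are finite, one would like to decide \emph{finite implication}: whether a dependency holds in every finite structure satisfying some given dependencies.

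These dependencies are due to Weddell~\cite{Wed89,Wed92}, who axiomatized implication over unrestricted structures. Ito and Weddell~\cite{IW94} proved that unrestricted implication is decidable, and that the axioms are incomplete for finite structures. Khizder, Toman and Weddell~\cite{KTW01} showed the unrestricted problem to be \dexp-complete. To our knowledge, the decidability of the finite problem has remained open.

Three results come close to it. When all paths have length at most one, the problem concerns ordinary functional dependencies and unary inclusion dependencies, and is in \ptime\ by a theorem of Cosmadakis, Kanellakis and Vardi~\cite{CKV90}. When the dependencies are unary and binary keys, Kourtis and Pratt-Hartmann~\cite{KP17} decide finite satisfiability in exponential time, even in the presence of a database and a sentence of $\GC$, the guarded two-variable fragment with counting. On the negative side, Toman and Weddell~\cite{TW14} proved that finite implication is undecidable in the description logic $\mathcal{DLFD}$, which combines path-functional dependencies with Boolean concept constructors. Their reduction needs only unary dependencies, but it attaches them to overlapping concepts, and it chooses tiles by disjunction. Neither device is available in the original problem. For the same reason, the undecidability of functional and inclusion dependencies together~\cite{Mit83,CV85} does not settle the matter.

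We show that finite implication of path-functional dependencies is undecidable, and we locate the boundary in three ways. The first is by \emph{arity}. With unary premises, the problem is \dexp-complete (Theorem~\ref{thm:unary}); thus the concept constructors in~\cite{TW14} are indispensable. One binary key in addition makes it undecidable, even when there is one class, there are two features, and the premises are fixed (Theorem~\ref{thm:main}). In particular, no effective proof system is sound and complete for finite implication. The second is by the \emph{length} of paths. Length two suffices for undecidability (Theorem~\ref{thm:short}), in contrast to~\cite{CKV90}. The third is by the \emph{schema}. Over a fixed schema, the problem is undecidable if some class lies on two cycles. Otherwise, it is \pspace-complete if some feature leads out of a cycle, and in \ptime\ if none does (Theorem~\ref{thm:schema}).

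The method of~\cite{KP17} is to remove short cycles from a model. This preserves keys, but destroys other dependencies, so we proceed differently. In Section~\ref{sec:unary}, we replace a structure by its power set, and each function by the inverse image map. A unary dependency, which compares the kernels of two functions, then compares the images of two functions, and this can be said in $\GC$. In Section~\ref{sec:groups}, we show that binary keys let us impose any finite system of group relations on certain permutations of a finite model, so that Slobodskoi's theorem on finite groups applies. The permutations come from the fact that an injection of a finite set into itself is onto, which is also the starting point of~\cite{CKV90} and~\cite{TW14}. Section~\ref{sec:two} reduces the number of features to two and the number of keys to one. Section~\ref{sec:schemas} classifies the schemas.

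\section{Preliminaries}
\label{sec:prelim}

\subsection{Schemas, structures and dependencies}
A \emph{schema} is a finite directed graph, with loops and parallel edges allowed. Its vertices are called \emph{classes}, and its edges \emph{features}. A \emph{path} from a class $C$ is a sequence of consecutive features starting at $C$. Features may be repeated, and the empty path is written $\epsilon$. A \emph{structure} $\gA$ assigns a set $A_C$ to each class $C$, and a total function $A_C\to A_E$ to each feature $f\colon C\to E$. We write functions on the right, so that $xw$ is the element reached from $x$ by following the path $w$. Elements $x,y\in A_C$ \emph{agree on} $w$ if $xw=yw$.

An $n$-ary \emph{dependency}, where $n\geq1$, is an expression
\[
C\colon\ u_1,\dots,u_n\dep v,
\]
in which $u_1,\dots,u_n,v$ are paths from $C$. We usually omit $C$. The dependency holds in $\gA$ if any two elements of $A_C$ that agree on $u_1,\dots,u_n$ agree on $v$. It is a \emph{key} if $v=\epsilon$. Dependencies are preserved by disjoint unions, and they all hold in the structure with one element in each class. It therefore makes no difference whether we require the sets $A_C$ to be non-empty.

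For a finite set of dependencies $\Sigma$ and a dependency $\sigma$, we write $\Sigma\fin\sigma$ if $\sigma$ holds in every finite model of $\Sigma$. The \emph{finite implication problem} is to decide this relation. The schema is part of the input unless we say otherwise. Observe that the relation $\Sigma\nfin\sigma$ is recursively enumerable.

A \emph{database} $\Delta$ is a finite set of literals $cu=dv$ and $cu\neq dv$. Here $c$ and $d$ are constants, each belonging to a specified class, and $u$ and $v$ are paths from those classes ending at a common class. If $\sigma$ is $u_1,\dots,u_n\dep v$, then $\Sigma\nfin\sigma$ if and only if $\Sigma$ has a finite model satisfying the database
\begin{equation}
\{cu_1=du_1,\ \dots,\ cu_n=du_n,\ cv\neq dv\}.
\label{eq:violation}
\end{equation}

\subsection{Two known theorems}
The logic $\GC$ has the variables $x$ and $y$, unary and binary predicates, and the Boolean connectives. A formula with at most one free variable may be quantified by $\forall$ or $\exists$ without restriction. Other quantifiers, including the counting quantifiers $\exists_{\leq k}$, $\exists_{\geq k}$ and $\exists_{=k}$, must be guarded by an atom containing both variables.

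\begin{thm}[Pratt-Hartmann~\cite{Pra07}]
\label{thm:gc2}
The finite satisfiability problem for $\GC$ is in \dexp.
\end{thm}

Call an element of a group $\Gamma$ \emph{finitely trivial} if every homomorphism from $\Gamma$ to a finite group sends it to the identity.

\begin{thm}[Slobodskoi~\cite{Slo81}; see {\cite[Theorem~2.1]{BW15}}]
\label{thm:slo}
There is a finitely presented group in which the set of words representing finitely trivial elements is not recursively enumerable.
\end{thm}

\subsection{Machines}
\label{sec:machines}
For lower bounds we use alternating Turing machines that run in polynomial space. We assume that every computation halts, and that each non-halting configuration has two successors, numbered $0$ and $1$. Such machines accept all languages in \dexp~\cite{CKS81}, and the deterministic ones accept all languages in \pspace.

Fix a machine and an input. We regard a configuration as a set of \emph{atoms}. It contains one \emph{head atom}, giving the state and the position of the head, and, for each tape cell, one \emph{cell atom}, giving the position and contents of that cell. We call a head atom accepting, existential, universal or non-halting according to its state. For $j\in\{0,1\}$, we can compute in polynomial time a set $R_j$ of triples $(\alpha,\beta,\gamma)$, with $\alpha$ a non-halting head atom and $\beta$ a cell atom, such that the $j$th successor of any non-halting configuration $X$ is
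\[
\{\gamma\mid(\alpha,\beta,\gamma)\in R_j\text{ for some }\alpha,\beta\in X\}.
\]

\section{Complexity of unary dependencies}
\label{sec:unary}

\subsection{Kernels and images}
A \emph{co-structure} $\gB$ assigns a set $B_C$ to each class $C$, and a total function $f^*\colon B_E\to B_C$ to each feature $f\colon C\to E$. These functions run against the features, and we write them on the left. For a path $w=f_1\cdots f_k$ from $C$, put $w^*=f_1^*\circ\cdots\circ f_k^*$, and let $[w]\subseteq B_C$ be the image of $w^*$. Thus $[\epsilon]=B_C$ and $[fw]=f^*([w])$. We say that $\gB$ satisfies the unary dependency $u\dep v$ if
\[
[v]\subseteq[u].
\]
A constant $c$ of class $C$ is interpreted in $\gB$ by a \emph{subset} $P_c\subseteq B_C$, and the term $cu$ denotes the set $(u^*)^{-1}(P_c)$. This gives a meaning to the literals of a database.

The next lemma is an application of the familiar duality between finite sets and their Boolean algebras of subsets.

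\begin{lem}
\label{lem:dual}
For every finite structure there is a finite co-structure satisfying exactly the same unary dependencies and literals, and conversely.
\end{lem}

\begin{proof}
Given $\gA$, let $B_C$ be the power set of $A_C$, and put $f^*(Y)=\{x\mid xf\in Y\}$. Then $w^*(Y)=\{x\mid xw\in Y\}$ for every path $w$. Hence $[w]$ consists of the unions of equivalence classes of the relation `agree on $w$'. It follows that $[v]\subseteq[u]$ if and only if agreement on $u$ implies agreement on $v$. Put $P_c=\{Y\mid c\in Y\}$. Then $(u^*)^{-1}(P_c)=\{Y\mid cu\in Y\}$, and this set determines the element $cu$. So the same literals hold.

Given $\gB$, let $A_C$ be the power set of $B_C$, put $Xf=(f^*)^{-1}(X)$, and interpret $c$ by $P_c$. Then $Xw=(w^*)^{-1}(X)$ for every path $w$, so the same literals hold. Moreover, $X$ and $X'$ agree on $w$ if and only if $X\cap[w]=X'\cap[w]$. Hence $[v]\subseteq[u]$ implies that $\gA$ satisfies $u\dep v$. If instead $b\in[v]\setminus[u]$, then $\{b\}$ and $\emptyset$ agree on $u$ but not on $v$.
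\end{proof}

\begin{lem}
\label{lem:upper}
Given a finite set $\Sigma$ of unary dependencies and a database $\Delta$, we can decide in exponential time whether $\Sigma\cup\Delta$ has a finite model.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dual}, we may look for a finite co-structure instead. Take a unary predicate $C$ for each class, a unary predicate $P_c$ for each constant, and a binary predicate $f$ for each feature. We read $f(x,y)$ as $f^*(y)=x$. Write formulas saying that the classes are disjoint and that each $P_c$ lies within the class of $c$. For each feature $f\colon C\to E$, write
\[
\forall x\forall y\,\big(f(x,y)\rightarrow C(x)\wedge E(y)\big),\qquad
\forall y\,\big(E(y)\rightarrow\exists_{=1}x\,f(x,y)\big).
\]
The models of these formulas are the co-structures, possibly with additional elements in no class. Define formulas $I_w$ and $J_{c,w}$ by recursion, exchanging $x$ and $y$ where necessary:
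\begin{align*}
I_\epsilon(x)&=C(x), & I_{fw}(x)&=\exists y\,\big(f(x,y)\wedge I_w(y)\big),\\
J_{c,\epsilon}(x)&=P_c(x), & J_{c,wf}(y)&=\exists x\,\big(f(x,y)\wedge J_{c,w}(x)\big).
\end{align*}
Here $C$ is the class at which the empty path is located. Then $I_w$ defines $[w]$, and $J_{c,w}$ defines $(w^*)^{-1}(P_c)$. The dependency $u\dep v$ becomes $\forall x\,(I_v(x)\rightarrow I_u(x))$. The literal $cu=dv$ becomes $\forall x\,(J_{c,u}(x)\leftrightarrow J_{d,v}(x))$, and $cu\neq dv$ becomes its negation. The conjunction of all these formulas is a $\GC$-sentence of polynomial size, and Theorem~\ref{thm:gc2} applies.
\end{proof}

\subsection{Intersections}
A unary dependency asserts an inclusion between two sets $[v]$ and $[u]$. We now show that, in finite co-structures, we can also bound the intersection of two such sets.

For the rest of this section, the schema has two classes $D$ and $V$, and every feature is either a \emph{loop} $D\to D$ or an \emph{attribute} $D\to V$. Call a co-structure \emph{pointed} if $B_D=B_V$ and this set has an element $\bot$ fixed by every $f^*$. Then $\bot\in[w]$ for all $w$. For any set $Y$ with $\bot\in Y\subseteq B_D$, let $r_Y$ be the map that fixes $Y$ pointwise and sends all other elements to $\bot$. We can arrange that $[a]=Y$ for a new attribute $a$ by putting $a^*=r_Y$.

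\begin{lem}
\label{lem:meet}
Let $u_1,u_2,v$ be paths from $D$, let $k$ be a new loop, and let $z$ be a new attribute. Consider the four unary dependencies that assert
\begin{equation}
[u_2]\subseteq[ku_2],\qquad [ku_1]\subseteq[kz],\qquad [z]\subseteq[u_2],\qquad [z]\subseteq[v].
\label{eq:meet}
\end{equation}
Every finite co-structure satisfying~\eqref{eq:meet} satisfies $[u_1]\cap[u_2]\subseteq[v]$. Conversely, every pointed co-structure satisfying $[u_1]\cap[u_2]\subseteq[v]$ expands to a pointed co-structure satisfying~\eqref{eq:meet}.
\end{lem}

\begin{proof}
The first inclusion says that the finite set $[u_2]$ is contained in its image under $k^*$. So $k^*$ is injective on $[u_2]$. Let $x\in[u_1]\cap[u_2]$. By the second inclusion, $k^*(x)=k^*(x')$ for some $x'\in[z]$. By the third, $x'\in[u_2]$, whence $x=x'$. By the fourth, $x\in[v]$.

For the converse, put $k^*=r_{[u_2]}$ and $[z]=[u_1]\cap[u_2]$. Then $[ku_2]=[u_2]$ and $[ku_1]=[z]=[kz]$.
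\end{proof}

With intersections available, we can simulate an alternating machine by Horn rules in the usual way.

\begin{lem}
\label{lem:lower}
Finite implication is \dexp-hard when the premises and the conclusion are unary.
\end{lem}

\begin{proof}
Fix a machine and an input as in Section~\ref{sec:machines}. Take loops $g_0,g_1$, an attribute for each atom, and attributes $\init$, $\acc$ and $\both$. Consider the following inclusions, where $j\in\{0,1\}$:
\begin{align*}
[\epsilon]&\subseteq[g_j],\\
[\init]&\subseteq[\alpha] &&\text{for $\alpha$ in the initial configuration},\\
[\alpha]\cap[\beta]&\subseteq[g_j\gamma] &&\text{for $(\alpha,\beta,\gamma)\in R_j$},\\
[\alpha]&\subseteq[\acc] &&\text{for $\alpha$ an accepting head atom},\\
[\alpha]\cap[g_j\acc]&\subseteq[\acc] &&\text{for $\alpha$ an existential head atom},\\
[g_0\acc]\cap[g_1\acc]&\subseteq[\both],\\
[\alpha]\cap[\both]&\subseteq[\acc] &&\text{for $\alpha$ a universal head atom}.
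\end{align*}
Let $\Sigma$ be the set of unary dependencies expressing them, with a separate application of Lemma~\ref{lem:meet} for each intersection. Let $\sigma$ express $[\init]\subseteq[\acc]$. By Lemma~\ref{lem:dual}, it suffices to show that the machine accepts if and only if every finite co-structure satisfying $\Sigma$ satisfies $\sigma$.

In such a co-structure, $g_j^*$ is onto, and so is a permutation. Write $x_j$ for the preimage of $x$ under $g_j^*$. Then $x\in[g_jw]$ if and only if $x_j\in[w]$. Say that $x$ \emph{carries} a configuration $X$ if $x\in[\alpha]$ for all $\alpha\in X$. If $x$ carries a non-halting configuration, then $x_j$ carries its $j$th successor. By induction on the height of the computation tree, an element carrying a configuration that leads to acceptance lies in $[\acc]$. So if the machine accepts, $\sigma$ holds.

Suppose that the machine rejects. We build a pointed co-structure on the nodes of the computation tree together with $\bot$. The partial map sending each $j$th child to its parent is injective; let $g_j^*$ be any permutation that extends it and fixes $\bot$. Apart from $\bot$, let $[\alpha]$ contain the nodes whose configuration contains $\alpha$, let $[\init]$ contain the root, and let $[\acc]$ contain the nodes that lead to acceptance. Put $[\both]=[g_0\acc]\cap[g_1\acc]$. If $x$ is a non-halting node, then $x_j$ is its $j$th child. So all the displayed inclusions hold, while $\sigma$ fails at the root. By Lemma~\ref{lem:meet}, this co-structure expands to one satisfying $\Sigma$.
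\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower}, together with~\eqref{eq:violation}, give our first theorem.

\begin{thm}
\label{thm:unary}
The finite implication problem with unary premises is \dexp-complete, whether or not the conclusion is required to be unary. The finite satisfiability problem for unary dependencies and a database is also \dexp-complete.
\end{thm}

The hardness is due to finiteness alone. Suppose that $\Sigma$ is unary, and let $U$ be the least set of paths that contains $u_1,\dots,u_n$, is closed under extension, and contains $wv'$ whenever it contains $wu'$ and $u'\dep v'$ is in $\Sigma$. Gluing two copies of the tree of all paths along $U$ shows that $\Sigma$ implies $u_1,\dots,u_n\dep v$ over unrestricted structures if and only if $v\in U$. This is a pushdown reachability question, and so is in \ptime.

\section{Encoding finite groups}
\label{sec:groups}

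Let $\Gamma$ be the group of Theorem~\ref{thm:slo}. Take a finite presentation of it, and add generators for the identity, for the inverses of the generators, and for the prefixes of the relators. We obtain a presentation
\[
\Gamma=\langle\,G\mid pq=r\text{ for all }(p,q,r)\in R\,\rangle,
\]
where $G$ is finite and generates $\Gamma$ as a monoid, and where there is a generator $e$ such that $(p,e,p)\in R$ for every $p\in G$. The set of words in $G^*$ that are finitely trivial is not recursively enumerable. The letters $p,q,r$ will range over $G$.

\subsection{Imposing the relations}
Take three classes $C$, $D$ and $V$, and the features
\[
s,t\colon D\to C,\qquad h_p,k_p\colon C\to D,\qquad a,a',c_{p,r}\colon C\to V.
\]
We again call features into $V$ \emph{attributes}. Only the agreement relation of an attribute matters, so in constructing models we tacitly take $A_V$ to contain whatever values we need. Let $\Sigma_0$ consist of the following dependencies, for all $p,q,r$ except where indicated:
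\begin{align}
D\colon\quad & sh_p\dep\epsilon,\qquad th_p\dep\epsilon,\qquad sk_p\dep\epsilon,\qquad tk_p\dep\epsilon;\label{eq:inj}\\
C\colon\quad & h_p\dep a,\qquad k_r\dep a',\qquad h_p\dep c_{p,r},\qquad k_r\dep c_{p,r};\label{eq:fd}\\
D\colon\quad & sa\dep sa';\label{eq:rows}\\
D\colon\quad & tc_{e,q}\dep tc_{p,r}\qquad\text{if }(p,q,r)\in R;\label{eq:rowt}\\
D\colon\quad & ta',\ tc_{p,r}\dep\epsilon.\label{eq:key}
\end{align}

Let $\gA$ be a finite model of $\Sigma_0$. Think of the images of $s$ and $t$ as two rows in $A_C$. By~\eqref{eq:inj}, each of the paths $sh_p$, $th_p$, $sk_p$ and $tk_p$ acts as a permutation of $A_D$. Each feature $h_p$ or $k_p$ therefore matches the elements of one row with those of the other. More precisely, there are unique permutations $H_p$ and $K_p$ of $A_D$ such that, for all $x$,
\begin{equation}
xs\,h_p=(xH_p)t\,h_p,\qquad xs\,k_p=(xK_p)t\,k_p.
\label{eq:match}
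\end{equation}
Put $\hat p=H_pH_e^{-1}$. Permutations, like paths, are composed from left to right.

\begin{lem}
\label{lem:sound}
In any finite model of $\Sigma_0$, the map $p\mapsto\hat p$ extends to a homomorphism from $\Gamma$ to the group of permutations of $A_D$.
\end{lem}

\begin{proof}
Let $(p,q,r)\in R$. We first show that
\begin{equation}
K_r=H_pH_e^{-1}K_q.
\label{eq:square}
\end{equation}
Take $x\in A_D$, and put
\[
y=xH_p,\qquad x'=yH_e^{-1},\qquad z=x'K_q,\qquad z'=xK_r.
\]
We must show that $z=z'$. By~\eqref{eq:match}, we have the chain of agreements
\[
z't\ \overset{k_r}{\sim}\ xs\ \overset{h_p}{\sim}\ yt\ \overset{h_e}{\sim}\ x's\ \overset{k_q}{\sim}\ zt,
\]
in which each pair of neighbours agrees on the feature shown. By~\eqref{eq:fd}, the two middle links give $xsa=x'sa$. So $xsa'=x'sa'$ by~\eqref{eq:rows}, and the two outer links now give
\[
z'ta'=zta'.
\]
By~\eqref{eq:fd} again, the last two links give $ytc_{e,q}=ztc_{e,q}$. So $ytc_{p,r}=ztc_{p,r}$ by~\eqref{eq:rowt}, and the first two links now give
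\[
z'tc_{p,r}=ztc_{p,r}.
\]
The key~\eqref{eq:key} yields $z=z'$, proving~\eqref{eq:square}.

Applying~\eqref{eq:square} to the triples $(p,e,p)$, we get $K_p=\hat pK_e$ for every $p$. For $(p,q,r)\in R$, then, \eqref{eq:square} reads $\hat rK_e=\hat p\hat qK_e$. Thus $\hat r=\hat p\hat q$.
\end{proof}

Conversely, let $w\mapsto\bar w$ be a homomorphism from $\Gamma$ to a finite group $Q$, not necessarily onto. Put $N=|Q|$, and let $F$ be the group $Q\times\Z_N$. For $x\in F$, write $\tg(x)$ for the second coordinate of $x$. The purpose of this coordinate is to make the keys~\eqref{eq:key} true. Let $L_{p,r}$ be the cyclic subgroup of $F$ generated by $(\bar p^{-1}\bar r,1)$. Define a structure $\gA_Q$ with $A_D=F$ and $A_C=F\times\{s,t\}$ by setting, for $x\in F$ and $\xi\in A_C$,
\begin{gather*}
xs=(x,s),\qquad xt=(x,t),\\
(x,s)h_p=x\cdot(\bar p,0),\qquad (x,s)k_p=x\cdot(\bar p,1),\qquad (x,t)h_p=(x,t)k_p=x,\\
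\xi a=\tg(\xi h_e),\qquad \xi a'=\tg(\xi k_e),\qquad \xi c_{p,r}=(\xi h_p)L_{p,r}.
\end{gather*}
The value of $c_{p,r}$ is a left coset of $L_{p,r}$.

\begin{lem}
\label{lem:model}
The structure $\gA_Q$ is a model of $\Sigma_0$.
\end{lem}

\begin{proof}
Each path in~\eqref{eq:inj} acts as right multiplication by an element of $F$. For~\eqref{eq:fd}, note that $\tg(\xi h_p)$ does not depend on $p$, that $\tg(\xi k_r)$ does not depend on $r$, and that $(\xi h_p)L_{p,r}=(\xi k_r)L_{p,r}$. For~\eqref{eq:rows}, we have $xsa=\tg(x)$ and $xsa'=\tg(x)+1$. For~\eqref{eq:rowt}, we have $xtc_{p,r}=xL_{p,r}$, and $L_{p,r}=L_{e,q}$ whenever $\bar p\bar q=\bar r$. Finally, suppose that $x$ and $y$ agree on $ta'$ and $tc_{p,r}$. Then $x^{-1}y=(\bar p^{-1}\bar r,1)^n$ for some $n$, and this element has tag $0$. So $|Q|$ divides $n$, and $x=y$.
\end{proof}

\subsection{Testing a word}
It remains to ask, by means of a dependency, whether a given word acts trivially. We do this in two ways. The first keeps all paths short.

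\begin{thm}
\label{thm:short}
The finite implication problem is undecidable, even if all paths have length at most two and every dependency is either a unary or binary key, or of the form $uf\dep ug$ with $f$ and $g$ features.
\end{thm}

\begin{proof}
Let $w\in G^*$. By adding generators for the prefixes of $w$ to the presentation, we may suppose that $w$ is a single generator. Add attributes $b,b'\colon C\to V$, and let $\Sigma$ be $\Sigma_0$ together with
\[
h_e\dep b,\qquad h_w\dep b',\qquad tb'\dep tb.
\]
Let $\sigma$ be $sb'\dep sb$. We claim that $\Sigma\fin\sigma$ if and only if $w$ is finitely trivial.

Suppose that $w$ is finitely trivial. In a finite model of $\Sigma$, we have $H_w=H_e$ by Lemma~\ref{lem:sound}. By~\eqref{eq:match}, it follows that $xsb'=(xH_e)tb'$ and $xsb=(xH_e)tb$ for all $x$. So $\sigma$ follows from $tb'\dep tb$.

Otherwise, choose $Q$ with $\bar w\neq1$, so that $N\geq2$. Let $\chi\colon F\to\{0,1\}$ take the value $1$ at the identity of $F$ only. Expand $\gA_Q$ by setting $\xi b=\chi(\xi h_e)$ and $\xi b'=\chi(\xi h_w)$. Since $xtb=xtb'=\chi(x)$, this is a model of $\Sigma$. The elements $(1,0)$ and $(1,1)$ of $F$ agree on $sb'$ but not on $sb$.
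\end{proof}

The dependencies of Theorem~\ref{thm:short} obey the syntactic restriction under which unrestricted reasoning in the description logic $\mathcal{CFD}$ is in \ptime~\cite{TW08,TW09}. Since that logic can also specify the class to which each feature leads, finite implication in $\mathcal{CFD}$ is undecidable as well.

The second way of testing a word keeps the premises fixed, and places the word in the conclusion. Extend the schema of $\Sigma_0$ by loops $n_p\colon C\to C$ and attributes $\rho_s,\rho_t,b,b_p,b'_p\colon C\to V$. For $w=p_1\cdots p_\ell\in G^*$, write $n_w=n_{p_1}\cdots n_{p_\ell}$. The idea is that $n_p$ moves both rows to a new copy of themselves, in which the partition defined by $b$ has been displaced by $\hat p$. The attributes $\rho_s$ and $\rho_t$ record that two elements lie in the same row. Let $\Sigma_1$ be $\Sigma_0$ together with the following dependencies, for all $p$ and $q$:
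\begin{align}
C\colon\quad & h_q\dep n_ph_q,\qquad \rho_s\dep n_p\rho_s,\qquad \rho_t\dep n_p\rho_t;\label{eq:copy}\\
D\colon\quad & sb\dep sa,\qquad sa\dep s\rho_s,\qquad ta\dep t\rho_t;\label{eq:mark}\\
C\colon\quad & h_p\dep b_p,\qquad h_e\dep b'_p;\label{eq:cross}\\
C\colon\quad & \rho_s,b\dep b_p,\qquad \rho_t,b_p\dep b'_p,\qquad \rho_s,b'_p\dep n_pb.\label{eq:step}
\end{align}

\begin{lem}
\label{lem:fixed}
A word $w\in G^*$ is finitely trivial if and only if $\Sigma_1\fin sb\dep sn_wb$.
\end{lem}

\begin{proof}
Take a finite model of $\Sigma_1$, and elements $x,y\in A_D$ that agree on $sb$. We show by induction on $v\in G^*$ that $x\hat v$ and $y\hat v$ agree on $sa$ and on $sn_vb$. If $w$ is finitely trivial, then $\hat w$ is the identity by Lemma~\ref{lem:sound}, and the required dependency follows.

The case $v=\epsilon$ is given by~\eqref{eq:mark}. To pass from $v$ to $vp$, put
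\[
\xi_0=(x\hat v)s,\qquad \xi_1=(x\hat vH_p)t,\qquad \xi_2=(x\hat v\hat p)s,
\]
and define $\eta_0,\eta_1,\eta_2$ from $y$ in the same way. By~\eqref{eq:match}, $\xi_0$ and $\xi_1$ agree on $h_p$, and $\xi_1$ and $\xi_2$ agree on $h_e$; likewise for the $\eta_i$. Since $\xi_0a=\eta_0a$, all six elements agree on $a$, by~\eqref{eq:fd}. In particular, $x\hat v\hat p$ and $y\hat v\hat p$ agree on $sa$. By~\eqref{eq:mark}, $\xi_i$ and $\eta_i$ agree on $\rho_s$ for $i=0,2$, and on $\rho_t$ for $i=1$.

Put $\xi_i'=\xi_in_v$ and $\eta_i'=\eta_in_v$. By~\eqref{eq:copy}, all the agreements on $h_p$, $h_e$, $\rho_s$ and $\rho_t$ just listed hold for the primed elements too. By inductive hypothesis, $\xi_0'$ and $\eta_0'$ agree on $b$. We now apply~\eqref{eq:step} and~\eqref{eq:cross} alternately. First, $\xi_0'$ and $\eta_0'$ agree on $b_p$. Hence $\xi_1'$ and $\eta_1'$ agree on $b_p$, and so on $b_p'$. Hence $\xi_2'$ and $\eta_2'$ agree on $b_p'$, and so on $n_pb$. That is, $x\hat v\hat p$ and $y\hat v\hat p$ agree on $sn_{vp}b$, completing the induction.

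Now suppose that $\bar w\neq1$ in a finite group $Q$. Enlarging $Q$ if necessary, we may assume that $|Q|\geq3$. Take the disjoint union of copies of $\gA_Q$ indexed by $\theta\in Q$. This is a model of $\Sigma_0$, whose elements of class $C$ we write as pairs $(\xi,\theta)$. Put
\[
(\xi,\theta)n_p=(\xi,\theta\bar p).
\]
Let two distinct elements agree on $\rho_s$ just when both lie in the row $F\times\{s\}$ of the same copy, and define $\rho_t$ similarly. Then~\eqref{eq:copy} holds.

For $x\in F$, let $\chi_\theta(x)=(\theta,\tg(x),i)$, where $i=1$ if the first coordinate of $x$ is $\theta$, and $i=0$ otherwise. Evaluating $\xi h_p$ and $\xi h_e$ in $\gA_Q$, put
\begin{gather*}
(\xi,\theta)b=\chi_\theta(\xi h_e),\\
(\xi,\theta)b_p=\chi_\theta\big((\xi h_p)\cdot(\bar p^{-1},0)\big),\qquad
(\xi,\theta)b'_p=\chi_\theta\big((\xi h_e)\cdot(\bar p^{-1},0)\big).
\end{gather*}
Then~\eqref{eq:cross} is immediate. So is~\eqref{eq:mark}, since $sb$ determines the copy and the tag, and agreement on $sa$ or $ta$ means having the same copy and tag. For~\eqref{eq:step}, observe that $b$ and $b_p$ coincide on the $s$-rows, and that $b_p$ and $b'_p$ coincide on the $t$-rows. Moreover, at $((x,s),\theta)$, each of $b'_p$ and $n_pb$ records exactly $\theta$, the tag of $x$, and whether the first coordinate of $x$ is $\theta\bar p$. So we have a finite model of $\Sigma_1$.

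Choose $\theta_0\in Q\setminus\{1,\bar w\}$. In the copy indexed by $1$, the elements $(\bar w,0)$ and $(\theta_0,0)$ of class $D$ agree on $sb$. They do not agree on $sn_wb$, which acts on them as $\chi_{\bar w}$.
\end{proof}

\section{Reduction to two features and one key}
\label{sec:two}

Let $\cS_2$ be the schema with one class and two features, $f$ and $g$.

\begin{lem}
\label{lem:two}
Let $\Sigma$ be a finite set of unary and binary dependencies over a schema $\cS$. We can compute in polynomial time a set $\Sigma^\circ$ over $\cS_2$ and, for each unary dependency $\sigma$ over $\cS$, a unary dependency $\sigma^\circ$ over $\cS_2$, such that
\[
\Sigma\fin\sigma\quad\text{if and only if}\quad\Sigma^\circ\fin\sigma^\circ.
\]
Every member of $\Sigma^\circ$ is unary, except for the key $f,g\dep\epsilon$, which is present only if $\Sigma$ has a binary member.
\end{lem}

\begin{proof}
List the classes of $\cS$, the features of $\cS$ and the binary members of $\Sigma$ as $z_0,\dots,z_{m-1}$, and put $\langle z_i\rangle=f^ig$. For a class $C$, put $\mu_C=g\langle C\rangle$. For a feature $z\colon C\to E$, put $z^\circ=\langle z\rangle\langle E\rangle$; note that this word ends in $\mu_E$. For a path $u$ from $C$, let $\tilde u$ be $\mu_C$ followed by the words $z^\circ$ for the successive features $z$ of $u$.

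Translate a unary dependency $u\dep v$ as $\tilde u\dep\tilde v$. This defines $\sigma^\circ$, and deals with the unary members of $\Sigma$. For a binary member $\kappa$ of $\Sigma$, say $C\colon u_1,u_2\dep v$, let $\pi_\kappa=\mu_C\langle\kappa\rangle f^m$, and place in $\Sigma^\circ$ the dependencies
\begin{equation}
\tilde u_1\dep\pi_\kappa f,\qquad \tilde u_2\dep\pi_\kappa g,\qquad \pi_\kappa\dep\tilde v,\qquad f,g\dep\epsilon.
\label{eq:pair}
\end{equation}

Any $\cS_2$-structure $\gZ$, with domain $Z$, determines an $\cS$-structure $\gA(\gZ)$ in which $A_C=Z\mu_C$ and each feature $z$ acts as $z^\circ$. Evidently, $\gA(\gZ)$ satisfies $u_1,\dots,u_n\dep v$ if and only if $\gZ$ satisfies $\tilde u_1,\dots,\tilde u_n\dep\tilde v$. The dependencies~\eqref{eq:pair} imply $\tilde u_1,\tilde u_2\dep\tilde v$. So if $\gZ$ is a finite model of $\Sigma^\circ$ violating $\sigma^\circ$, then $\gA(\gZ)$ is a finite model of $\Sigma$ violating $\sigma$.

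Conversely, let $\gA$ be a finite model of $\Sigma$ violating $\sigma$, with the sets $A_C$ non-empty and disjoint. Let $A$ be their union, let $U=A\times A$, and identify $x\in A$ with $(x,x)\in U$. Let $\lambda_1,\lambda_2\colon U\to A\subseteq U$ be the two projections. For $i<m$, choose a map $\zeta_i\colon U\to U$ as follows:
\begin{itemize}
\item if $z_i$ is a class $C$, then $\zeta_i$ is a retraction of $U$ onto $A_C$;
\item if $z_i$ is a feature, then $\zeta_i$ extends its interpretation in $\gA$;
\item if $z_i$ is a dependency $C\colon u_1,u_2\dep v$, then $x\zeta_i=(xu_1,xu_2)$ for all $x\in A_C$.
\end{itemize}
Define $\gZ$ on $U\times\{0,\dots,m\}$ by
\begin{align*}
(x,i)f&=(x,i+1), & (x,i)g&=(x\zeta_i,0) &&(i<m),\\
(x,m)f&=(x\lambda_1,0), & (x,m)g&=(x\lambda_2,0).
\end{align*}
Two distinct elements can agree on $f$ only if both have second coordinate $m$, and then they disagree on $g$. So $f,g\dep\epsilon$ holds.

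We have $(x,0)\langle z_i\rangle=(x\zeta_i,0)$, and $g$ always leads into $U\times\{0\}$. Hence $Z\mu_C\subseteq A_C\times\{0\}$. Equality holds, because $(x,i)\mu_C=(x,0)$ when $z_i=C$ and $x\in A_C$. It follows that $\gA(\gZ)$ is isomorphic to $\gA$. Thus $\gZ$ satisfies the translations of the unary members of $\Sigma$, and violates $\sigma^\circ$.

Finally, let $\kappa$ be as in~\eqref{eq:pair}. If $y\mu_C=(x,0)$, then $y\pi_\kappa=((xu_1,xu_2),m)$. So $y\pi_\kappa f=y\tilde u_1$ and $y\pi_\kappa g=y\tilde u_2$, which gives the first two dependencies in~\eqref{eq:pair}. The third holds because $\gA$ satisfies $\kappa$.
\end{proof}

Applying Lemma~\ref{lem:two} to $\Sigma_1$, and using Lemma~\ref{lem:fixed} and Theorem~\ref{thm:slo}, we obtain the main theorem.

\begin{thm}
\label{thm:main}
There is a finite set $\Sigma$ over the schema with one class and two features $f$ and $g$, consisting of unary dependencies and the key $f,g\dep\epsilon$, such that the set of unary dependencies finitely implied by $\Sigma$ is not recursively enumerable.
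\end{thm}

Either kind of premise is harmless by itself. For unary dependencies this is Theorem~\ref{thm:unary}. For unary and binary keys over one class, it follows from~\cite{KP17}. (The features there are irreflexive, which we can ensure by taking the product of a structure with $\Z_2$, on which every feature adds $1$.)

Lemma~\ref{lem:two} also shows that Theorem~\ref{thm:unary} holds over $\cS_2$. This has a purely algebraic reading, in terms of Green's preorder $\leq_{\mathcal R}$, where $v\leq_{\mathcal R}u$ in a monoid $M$ means $v\in uM$.

\begin{cor}
It is \dexp-complete to decide whether an implication
\[
v_1\leq_{\mathcal R}u_1\wedge\dots\wedge v_n\leq_{\mathcal R}u_n\ \rightarrow\ v\leq_{\mathcal R}u
\]
between words in two variables holds in all finite monoids.
\end{cor}

\begin{proof}
Given elements $f,g$ of a finite monoid $M$, let them act on $M$ by left multiplication. This is a co-structure with $[w]=wM$. Given a finite co-structure on a set $B$, let $M$ be the monoid of all maps $B\to B$ under $\circ$. Then $[v]\subseteq[u]$ if and only if $v^*\in u^*M$. By Lemma~\ref{lem:dual}, the implication holds in all finite monoids if and only if the dependencies $u_i\dep v_i$ finitely imply $u\dep v$.
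\end{proof}

\section{Complexity over a fixed schema}
\label{sec:schemas}

We now fix the schema and allow dependencies of any arity. A \emph{cycle at} $C$ is a non-empty path from $C$ to $C$ that otherwise visits no class twice. A schema is \emph{flat} if there is at most one cycle at each class. By a \emph{component} we mean a strongly connected component of the schema.

Every feature that stays within a component begins a cycle. In a flat schema, therefore, each component is either a single class with no loop, or consists of the classes and features of a single cycle. An \emph{exit} is a feature that leads out of a component of the second kind.

\subsection{Schemas that are not flat}

\begin{lem}
\label{lem:nonflat}
Over any schema that is not flat, finite implication is undecidable.
\end{lem}

\begin{proof}
Let $c_0$ and $c_1$ be distinct cycles at $C$. Neither is a prefix of the other. Translate dependencies over $\cS_2$ into dependencies on $C$ by substituting $c_0$ for $f$ and $c_1$ for $g$. By Theorem~\ref{thm:main}, it suffices to show that this preserves and reflects finite implication.

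In any structure $\gA$, the set $A_C$ with the actions of $c_0$ and $c_1$ is an $\cS_2$-structure, and it satisfies a dependency just when $\gA$ satisfies the translation. Conversely, let $\gZ$ be a finite $\cS_2$-structure with domain $Z$. For each class $E$, let $A_E$ consist of an element $\bot_E$ and all pairs $(x,w)$, where $x\in Z$ and $w$ is a proper prefix of $c_0$ or $c_1$ ending at $E$. Let a feature $z$ send $(x,w)$ to $(x,wz)$ if $wz$ is again such a prefix, to $(xf,\epsilon)$ if $wz=c_0$, and to $(xg,\epsilon)$ if $wz=c_1$. In all other cases, let it lead to the appropriate element $\bot_{E'}$. The $\cS_2$-structure on $A_C$ is the disjoint union of $\gZ$ and a point, so it satisfies the same dependencies as $\gZ$.
\end{proof}

\subsection{Flat schemas}
Fix a flat schema with $d$ classes, and put $K=2^{d+1}$. We shall see that a violation of a dependency need only involve sets of at most $K$ elements travelling together along paths.

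\begin{lem}
\label{lem:fibres}
Let $\gA$ be a finite structure, and let $x,y\in A_{C_0}$. Let $N\geq2$ be such that $\varphi^{2N}=\varphi^N$ for every map $\varphi$ of any set $A_C$ into itself. For a path $w$, let $\#w$ be the vector giving the number of occurrences of each feature in $w$, modulo $N$. Then each set
\[
X_{C,\nu}=\{xw,\ yw\mid w\text{ is a path from $C_0$ to $C$ with }\#w=\nu\}
\]
has at most $K$ elements.
\end{lem}

\begin{proof}
A feature joining different components occurs at most once in any path. Since $N\geq2$, all paths from $C_0$ to $C$ with $\#w=\nu$ contain the same such features. These must occur in the same order, so the paths enter and leave each component at the same classes. The paths therefore have the form
\[
u_0c_1^{n_1}u_1\cdots c_k^{n_k}u_k\qquad(k\leq d),
\]
where the paths $u_i$ and the cycles $c_i$ are the same for all of them, and each $n_i$ is determined modulo $N$. The action of $c_i^{n_i}$ depends only on that residue and on whether $n_i\geq N$. So $xw$ takes at most $2^d$ values, as does $yw$.
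\end{proof}

Let $\Sigma$ and $\sigma$ be given. Let $W_C$ consist of the empty path at $C$ and all paths from $C$ that are suffixes of paths occurring in $\Sigma$ or $\sigma$. A \emph{type at} $C$ consists of a number $k$, with $1\leq k\leq K$, and an equivalence relation $\sim_w$ on $\{1,\dots,k\}$ for each $w\in W_C$, such that:
\begin{enumerate}
\item[(i)] $\sim_\epsilon$ is equality;
\item[(ii)] ${\sim_u}\subseteq{\sim_v}$ whenever $u$ is a prefix of $v$;
\item[(iii)] ${\sim_{u_1}}\cap\dots\cap{\sim_{u_n}}\subseteq{\sim_v}$ whenever $C\colon u_1,\dots,u_n\dep v$ is in $\Sigma$.
\end{enumerate}
A type at the class of $\sigma$ \emph{violates} $\sigma$ if the inclusion in (iii) fails for $\sigma$. Let $f\colon C\to E$ be a feature, and let $\tau=(k,\sim)$ and $\tau'=(k',\sim')$ be types at $C$ and $E$. We write $\tau\to_f\tau'$ if there is a map $\mu\colon\{1,\dots,k\}\to\{1,\dots,k'\}$ such that
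\begin{equation}
i\sim_{fw}j\quad\text{if and only if}\quad\mu(i)\sim'_w\mu(j)\qquad\text{whenever }fw\in W_C.
\label{eq:arrow}
\end{equation}

We define two properties of types by recursion on the components, starting with those that have no outgoing features. A type $\tau$ at $C$ is \emph{supported} if, for each feature $f$ from $C$ to another component, there is a good type $\tau'$ with $\tau\to_f\tau'$. It is \emph{good} if it is supported and, in case there is a cycle at $C$, it lies on a non-empty closed walk $\tau\to_{f_1}\cdots\to_{f_n}\tau$ of supported types.

\begin{lem}
\label{lem:good}
We have $\Sigma\nfin\sigma$ if and only if some good type violates $\sigma$.
\end{lem}

\begin{proof}
Suppose that $x,y\in A_{C_0}$ violate $\sigma$ in a finite model $\gA$ of $\Sigma$. Choose $N$ as in Lemma~\ref{lem:fibres}; any sufficiently large factorial will do. Enumerate each non-empty set $X_{C,\nu}$, and let $\sim_w$ be agreement on $w$. This yields a type $\tau_{C,\nu}$. A feature $f\colon C\to E$ maps $X_{C,\nu}$ into $X_{E,\nu+\#f}$, so $\tau_{C,\nu}\to_f\tau_{E,\nu+\#f}$. Going $N$ times round a cycle returns us to the same pair $(C,\nu)$. By induction on the components, all these types are good. The type $\tau_{C_0,0}$ violates $\sigma$, since $x,y\in X_{C_0,0}$.

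For the converse, define a \emph{skeleton} to be a finite structure in which every feature is injective, and each element $b$ is labelled by a type $\tau(b)$ at its class, with $\tau(b)\to_f\tau(bf)$ for all applicable $f$. We claim that each good type $\tau$, at a class $C$, is a label in some skeleton whose non-empty classes are all reachable from $C$.

We use induction on the components. If there is no cycle at $C$, begin with one element labelled $\tau$. Otherwise, begin with one element for each position of a closed walk of supported types through $\tau$, and let the features of the cycle lead from each position to the next. For each of these elements $b$, and each feature $f$ that leads from its class to another component, choose a good type $\tau'$ with $\tau(b)\to_f\tau'$. Add a fresh copy of a skeleton for $\tau'$, as given by the inductive hypothesis, and let $bf$ be an element of that copy labelled $\tau'$. The copies are disjoint, and contain no elements in the component of $C$. So every feature is injective, proving the claim.

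Now take a skeleton with a label that violates $\sigma$. Let $A_C$ consist of the pairs $(b,i)$, where $b$ is an element of class $C$ and $i$ belongs to the underlying set of $\tau(b)$. Put $(b,i)f=(bf,\mu(i))$, where $\mu$ is a fixed witness for $\tau(b)\to_f\tau(bf)$. For $w\in W_C$, the elements $(b,i)$ and $(b',j)$ agree on $w$ if and only if $b=b'$ and $i\sim_wj$ in $\tau(b)$. This follows by induction on $w$, from (i), \eqref{eq:arrow} and the injectivity of the skeleton. Since every dependency has a non-empty antecedent, this structure satisfies $\Sigma$ by (iii), and it violates $\sigma$.
\end{proof}

\begin{lem}
\label{lem:flatupper}
Over a fixed flat schema, finite implication is in \pspace. If the schema has no exit, it is in \ptime.
\end{lem}

\begin{proof}
Since $K$ is constant, types have polynomial size, and both being a type and the relations $\to_f$ can be checked in polynomial time. The recursion defining goodness has depth at most $d$. Each level involves a search through types and a reachability test among types, which take polynomial space by Savitch's theorem. Now apply Lemma~\ref{lem:good}.

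Suppose that there is no exit. Then a class on a cycle has just one outgoing feature. The paths from any class $C$ are therefore the prefixes of finitely many finite or infinite sequences of features, whose number depends only on the schema. Along each such sequence, the relations $\sim_w$ with $w\in W_C$ form an increasing chain by (ii), and so change at most $K-1$ times. Hence there are only polynomially many types. We can list them, and find the good ones, in polynomial time.
\end{proof}

\begin{lem}
\label{lem:flatlower}
Over any flat schema with an exit, finite implication is \pspace-hard.
\end{lem}

\begin{proof}
Let $a$ be an exit from a class $C$, and let $c$ be the cycle at $C$. For natural numbers $i_1,\dots,i_k,j$, write $i_1,\dots,i_k\rhd j$ for the dependency
\[
a,\ ca,\ c^{i_1}a,\ \dots,\ c^{i_k}a\dep c^ja.
\]
Fix a deterministic machine and an input as in Section~\ref{sec:machines}, with successors described by $R_0$. Add an extra atom $\acc$, and identify the atoms with the odd numbers $3,5,\dots,2n+1$. Put $\ell=2n+3$. Let $\Sigma$ consist of
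\begin{align*}
\alpha,\beta&\rhd\ell+\gamma &&\text{for }(\alpha,\beta,\gamma)\in R_0,\\
\alpha&\rhd\ell\quad\text{and}\quad\alpha\rhd\ell+1 &&\text{for $\alpha$ a non-halting head atom},\\
\alpha&\rhd\acc &&\text{for $\alpha$ an accepting head atom},\\
\ell+\acc&\rhd\acc.
\end{align*}
Let $X_0,\dots,X_T$ be the configurations of the computation, and let $\sigma$ be $X_0\rhd\acc$.

Suppose that $x$ and $y$ satisfy the antecedent of $\sigma$ in a model of $\Sigma$. By induction on $t\leq T$, the elements $xc^{t\ell}$ and $yc^{t\ell}$ agree on $c^ia$ for all $i\in\{0,1\}\cup X_t$. If the machine accepts, they also agree on $c^{\acc}a$ for $t=T$, and hence for $t=T-1,\dots,0$. So $\sigma$ holds.

Suppose that the machine rejects. Let $L=(T+3)\ell$, and let $Y\subseteq\Z_L$ consist of the numbers $t\ell+i$ with $0\leq t\leq T$ and $i\in\{0,1\}\cup X_t$. Interpret every class as $\Z_L\times\{0,1\}$. Let the first feature of $c$ add $1$ to the first coordinate. Let $a$ send $(i,1)$ to $(i,0)$ when $i\in Y$, and fix all other elements. Let all other features act as the identity. Then two distinct elements agree on $c^ja$ if and only if they are $(i,0)$ and $(i,1)$ with $i+j\in Y$. Every antecedent includes $a$ and $ca$, and $i,i+1\in Y$ only when $i=t\ell$ for some $t\leq T$. So only the pairs with these values of $i$ need to be checked. For them, the first two lines of $\Sigma$ hold by the definition of the computation, and the antecedents in the last two lines are false. The pair with $i=0$ violates $\sigma$.
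\end{proof}

Lemmas~\ref{lem:nonflat}, \ref{lem:flatupper} and~\ref{lem:flatlower} cover every schema.

\begin{thm}
\label{thm:schema}
Let $\cS$ be a schema. The finite implication problem for path-functional dependencies over $\cS$ is
\begin{enumerate}
\item[(i)] undecidable, if $\cS$ is not flat;
\item[(ii)] \pspace-complete, if $\cS$ is flat and has an exit;
\item[(iii)] in \ptime, if $\cS$ is flat and has no exit.
\end{enumerate}
\end{thm}

\end{document}
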